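\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{ST}{Scherk's Theorem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Fc}{\mathcal F}
\newcommand{\vp}{\mathsf v}
\newcommand{\D}{\mathsf D}
\newcommand{\E}{\mathsf E}
\newcommand{\dd}{\mathsf d}
\newcommand{\h}{\mathsf h}
\newcommand{\St}{\mathsf H}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[An Elementary Proof of the Weighted Gao Theorem]{An Elementary Proof of the Weighted Generalization of Two Theorems of Gao}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite abelian group and let $A$ be a nonempty set of integer weights. Grynkiewicz, Marchan and Ordaz described the $A$-weighted $n$-sums of any sequence over $G$ with at least $n+\D_A(G)-1$ terms, where $n\geq |G|$ and $\D_A(G)$ is the weighted Davenport constant. Their theorem contains the identity $\E_A(G)=|G|+\D_A(G)-1$ and a weighted form of a coset theorem of Olson and Gao. Its proof uses the DeVos-Goddyn-Mohar Theorem, a consequence of the Partition Theorem, and Kneser's Theorem. We give a short proof of the full theorem that uses none of these. The only addition theorem needed is Scherk's, whose one-paragraph proof is included.
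\end{abstract}

\maketitle

\section{Introduction}

Our notation is essentially that of \cite{GMO}, and everything we use is defined below or in Section \ref{sec-notation}.

Let $G$ be a finite abelian group and let $A\subseteq\Z$ be nonempty. An \emph{$A$-weighted sum} of a sequence $s_1\cdots s_\ell$ over $G$ is an element $a_1s_1+\ldots+a_\ell s_\ell$ with all $a_i\in A$. Following Adhikari et al.\ \cite{AC,ACFKP,AR}, let $\D_A(G)$ be the least length that forces a sequence over $G$ to have a nontrivial subsequence with $0$ as an $A$-weighted sum. Define $\E_A(G)$ likewise, requiring the subsequence to have exactly $|G|$ terms.

For $A=\{1\}$, Gao \cite{Gao96} sharpened the Erd\H{o}s-Ginzburg-Ziv Theorem \cite{EGZ} to the identity
\begin{equation}\label{identity}
\E_A(G)=|G|+\D_A(G)-1.
\end{equation}
Improving on Olson \cite{Olson}, he also showed \cite{Gao95} that the $|G|$-term sums of a sequence of this length cover $G$, unless all but $|G/H|-2$ of its terms lie in one coset of a proper subgroup $H$. Thangadurai \cite{Thanga} conjectured \eqref{identity} for general weights. Adhikari and Chen \cite{AC} proved it when the differences of the weights have no common factor, and Yuan and Zeng \cite{YZ} proved it for cyclic groups. Grynkiewicz, Marchan and Ordaz then obtained the weighted forms of both results of Gao from the following theorem \cite[Theorem 1.1]{GMO}. Here $\Sigma_n(W^n,S)$ is the set of $A$-weighted sums of the $n$-term subsequences of $S$.

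\begin{theorem}\label{main}
Let $G$ be a subgroup of a finite abelian group $G_0$, and let $\gamma,\delta\in G_0$. Let $W\in\Fc(\Z)$ have nonempty support $A$ with $\gcd(A)=1$. Let $n\geq|G|$, and let $S\in\Fc(\gamma+G)$ satisfy $|S|\geq n+\D_A(G)-1$ and $A\cdot s\subseteq\delta+G$ for all $s\in\supp(S)$.

Then there are $H\leq G$, $\alpha\in\gamma+G$, $\beta\in\delta+G$ and subsequences $S''|S'|S$ and $S_0|S$ for which the following hold, where $r=|S|-|S'|$.
\begin{itemize}
\item[(a)] $S',S''\in\Fc(\alpha+H)$, and $A\cdot s\subseteq\beta+H$ for all $s\in\supp(S')$.
\item[(b)] $r\leq\max\{0,|G/H|-2\}$, that is, $|S'|\geq\min\{|S|,\,|S|-(|G/H|-2)\}$.
\item[(c)] $|S''|=|H|+\D_A(H)-1$ and $\Sigma_{|H|}(W^{|H|},S'')=|H|\beta+H$.
\item[(d)] $\Sigma_n(W^n,S)=(n-|H|-r)\beta+\Sigma_{|H|+r}(W^{|H|+r},S_0)$, and this set is $H$-periodic and contains $n\beta$.
\item[(e)] $S{S'}^{-1}S''|S_0$ and
$$|S_0|=|H|+r+\D_A(H)+\D_A(G/H)-2\leq|H|+r+\D_A(G)-1.$$
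\end{itemize}
\end{theorem}

The proof in \cite{GMO} is an induction on $|G|$ in six steps. It treats $|A|=1$ by a consequence \cite{GMO-rep} of the Partition Theorem \cite{partition}, treats $|A|\geq2$ by the DeVos-Goddyn-Mohar Theorem \cite{DGM}, and needs Kneser's Theorem in both cases. The argument of \cite{YZ} for cyclic groups also rests on the DeVos-Goddyn-Mohar Theorem, together with a refinement of Gao's identity. For later extensions, in which the weights are homomorphisms, see \cite{ZY} and \cite[Chapter 16]{book}. We know of no earlier proof, even of \eqref{identity} alone for general $A$ and $G$, that avoids both the DeVos-Goddyn-Mohar Theorem and the Partition Theorem.

In this paper, we prove Theorem \ref{main} from first principles. There is no case distinction on $A$, and the unweighted theorems are not assumed.

The closest earlier argument is Gao's proof of \eqref{identity} for $A=\{1\}$, which Hamidoune \cite{Ham} adapted to a different kind of weighting. In it, one translates the most frequent term, of multiplicity $h$, to zero. One then changes the length of a representation by zero-sums of length at most $h$, and fills the remaining gap with zeros. With weights, each term $s$ becomes a set $A\cdot s$, and there need be no term to play the role of zero.

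Our new step, Lemma \ref{lem-key}, removes this obstacle. We greedily set aside some of the sets, with sumset $Y$, so that all the others become single points modulo the stabilizer of $Y$. This uses fewer than $|Y|$ terms. The loss is recovered because the short subsequences need no longer have sum zero: it is enough for their sums to lie in a suitable translate of $Y$. Theorem \ref{main} then follows by choosing two minimal cosets and applying an extension argument from \cite{GMO}, which we isolate and reprove as Lemma \ref{lem-extend}.

As in \cite{GMO}, the weighted versions of Gao's two theorems follow at once.

\begin{corollary}\label{cor1}
The identity \eqref{identity} holds for every finite abelian group $G$ and every nonempty $A\subseteq\Z$.
\end{corollary}

For the lower bound, append $|G|-1$ zeros to an extremal sequence for $\D_A(G)$. The upper bound is trivial if $A=\{0\}$. Otherwise write $A=\{ea\mid a\in A'\}$ with $\gcd(A')=1$. Then $\D_A(G)=\D_{A'}(G')$ for $G'=\{eg\mid g\in G\}$. Multiply all terms by $e$, and apply (d) in $G'$ with weights $A'$ and $n=|G|$.

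\begin{corollary}\label{cor2}
Let $G$ be a finite abelian group, let $W$ and $A$ be as in Theorem \ref{main}, let $n\geq|G|$, and let $S\in\Fc(G)$ with $|S|\geq n+\D_A(G)-1$. If $\Sigma_n(W^n,S)\neq G$, then there are $H<G$ and $\alpha,\beta\in G$ such that all but at most $|G/H|-2$ terms $s$ of $S$ satisfy $s\in\alpha+H$ and $A\cdot s\subseteq\beta+H$.
\end{corollary}

Indeed, (d) forces $H$ to be proper, and then (a) and (b) apply.

\section{Notation and Preliminaries}\label{sec-notation}

Throughout, $G_0$ is a finite abelian group, written additively.

\subsection{Sumsets}
For nonempty $X,Y\subseteq G_0$ and $g\in G_0$, put $X+Y=\{x+y\mid x\in X,\,y\in Y\}$ and $A\cdot g=\{ag\mid a\in A\}$. An empty sum of sets is $\{0\}$. We write $\phi_K$ for reduction modulo a subgroup $K$, and $K<G$ means that $K$ is a proper subgroup of $G$.

The \emph{stabilizer} of $X$ is $\St(X)=\{g\in G_0\mid g+X=X\}$, and $X$ is \emph{$K$-periodic} if $K\leq\St(X)$. Note that $\St(X)\leq\St(X+Y)$. If $X$ is contained in a subgroup $G$, then so is $\St(X)$. If moreover $X\neq G$, then $\St(X)<G$ and $|X|\leq|G|-|\St(X)|$.

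\subsection{Sequences}
A \emph{sequence} over a set $X$ is a finite multiset of elements of $X$, written multiplicatively, and $\Fc(X)$ is the set of all such sequences. Terms are always counted with multiplicity. A sequence $T$ has length $|T|$ and support $\supp(T)$, and it is \emph{nontrivial} if $|T|>0$. The multiplicity of $g$ in $T$ is $\vp_g(T)$, and the largest multiplicity is $\h(T)$. We write $U|T$ if $U$ is a subsequence of $T$, and $TU^{-1}$ for what remains when $U$ is deleted.

\subsection{Subsequence Sums}
For $T=t_1\cdots t_\ell\in\Fc(G_0)$, let $\sigma(T)=t_1+\ldots+t_\ell$. We measure weighted sums from a base point $\beta\in G_0$ by setting
\begin{gather*}
\sigma^\beta(T)=\sum_{i=1}^{\ell}(A\cdot t_i-\beta),\qquad
\Sigma^\beta_m(T)=\bigcup_{U|T,\ |U|=m}\sigma^\beta(U),\\
\Sigma^\beta(T)=\bigcup_{U|T}\sigma^\beta(U)=\sum_{i=1}^{\ell}\bigl(\{0\}\cup(A\cdot t_i-\beta)\bigr).
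\end{gather*}
The trivial subsequence is allowed in the last union, so $0\in\Sigma^\beta(T)$. In the notation of Theorem \ref{main},
\begin{equation}\label{translate}
\Sigma_m(W^m,T)=m\beta+\Sigma_m^\beta(T).
\end{equation}

We say that a coset $\beta+K$ \emph{captures} an element $s$ if $A\cdot s\subseteq\beta+K$, and otherwise that $s$ \emph{escapes} the coset. A sequence is captured if all its terms are. If $\beta+K$ captures $T$, then $\sigma^\beta(T)\subseteq\Sigma^\beta(T)\subseteq K$.

Finally, $\dd_A(G)=\D_A(G)-1$ is the greatest length of a sequence over $G$ in which no nontrivial subsequence has $0$ as an $A$-weighted sum.

\subsection{Preliminary Results}
We need one classical inequality \cite{Scherk}, and we include its standard proof.

\begin{ST}
If $X,Y\subseteq G_0$ and $X\cap(-Y)=\{0\}$, then $|X+Y|\geq|X|+|Y|-1$.
\end{ST}

\begin{proof}
We use induction on $|Y|$, the case $Y=\{0\}$ being clear. Let $b\in Y\setminus\{0\}$. Then $0\in X\setminus(X+b)$, so some $e\in X$ has $e+b\notin X$. Put $X'=X\cup(e+Y)$ and $Y'=Y\cap(X-e)$. Both sets contain $0$, we have $|X'|+|Y'|=|X|+|Y|$, and $b\notin Y'$. For $y\in Y$ and $y'\in Y'$, we have $(e+y)+y'=(e+y')+y$ with $e+y'\in X$. Hence $X'+Y'\subseteq X+Y$. If this element is $0$, the hypothesis gives first $e+y'=0$ and then $y'=0$. Hence $X'\cap(-Y')=\{0\}$, and the induction hypothesis applied to $X'$ and $Y'$ gives the result.
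\end{proof}

\section{The Proof}

From now on, $\gcd(A)=1$. The first three lemmas are routine. The first collects the facts about $\dd_A$ that we need; they also appear in \cite[Lemmas 3.1, 3.3 and 3.4]{GMO}.

\begin{lemma}\label{lem-dav}
Let $K\leq L\leq G_0$.
\begin{itemize}
\item[(i)] $\dd_A(K)+\dd_A(L/K)\leq\dd_A(L)$.
\item[(ii)] Suppose that $\beta+K$ captures some element $\alpha$ and that $\beta+L$ captures a sequence $T$. Then $T\in\Fc(\alpha+L)$. If $|T|>\dd_A(L/K)$, then $\sigma^\beta(V)$ meets $K$ for some nontrivial $V|T$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Concatenate an extremal sequence over $K$ with a lift to $L$ of an extremal sequence over $L/K$. Reduction modulo $K$ shows that a weighted zero-sum uses no term of the second sequence, and so it uses none of the first.

(ii) For each term $t$ of $T$ and all $a\in A$, we have $a(t-\alpha)\in L$. Since $\gcd(A)=1$, this gives $t-\alpha\in L$. If $|T|>\dd_A(L/K)$, there are therefore a nontrivial $V=t_1\cdots t_\ell|T$ and $a_i\in A$ with $\sum a_i(t_i-\alpha)\in K$. As $a_i\alpha\in\beta+K$, it follows that $\sum(a_it_i-\beta)\in K$.
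\end{proof}

The second is the usual greedy selection of summands; compare \cite[Proposition 2.2]{BDGL}.

\begin{lemma}\label{lem-greedy}
Let $X,B_1,\ldots,B_\ell\subseteq G_0$ be nonempty and let $Z=X+B_1+\ldots+B_\ell$. Then there is a set $I$ of at most $(|Z|-|X|)/|\St(X)|$ indices such that $X+\sum_{i\in I}B_i$ is a translate of $Z$ and each $B_i$ with $i\notin I$ lies in an $\St(Z)$-coset.
\end{lemma}

\begin{proof}
Put $X_i=X+B_1+\ldots+B_i$, so that $\St(X)\leq\St(X_i)\leq\St(Z)$. Let $I$ be the set of $i$ with $|X_i|>|X_{i-1}|$. Each such increase is at least $|\St(X)|$, which bounds $|I|$. If $i\notin I$, then $X_i=X_{i-1}+b$ for every $b\in B_i$. So adding $B_i$ only translates the partial sum, and $B_i-B_i\subseteq\St(X_{i-1})\leq\St(Z)$.
\end{proof}

The set $\{0\}\cup(A\cdot t-\beta)$ lies in an $L$-coset exactly when $\beta+L$ captures $t$. Thus, if $Z=X+\Sigma^\beta(T)$, then Lemma \ref{lem-greedy} shows that
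\begin{equation}\label{escape}
\text{at most }\ \frac{|Z|-|X|}{|\St(X)|}\ \text{ terms of $T$ escape }\beta+\St(Z).
\end{equation}

For $Y=\{0\}$, the third lemma is a well-known consequence of Scherk's Theorem (see \cite[Lemma 3]{Ham} for its history), and the same proof works for any $Y$.

\begin{lemma}\label{lem-short}
Let $G$ be a finite abelian group, let $0\in Y\subseteq G$, and let $T\in\Fc(G)$ with $|T|>|G|-|Y|$. Then $\sigma(V)\in Y$ for some $V|T$ with $1\leq|V|\leq\h(T)$.
\end{lemma}

\begin{proof}
Suppose not, so that in particular $0\notin\supp(T)$. Put $h=\h(T)$, $X_0=-Y$, and $X_j=\{0\}\cup\{g\mid\vp_g(T)\geq j\}$ for $1\leq j\leq h$. By assumption, $x_0+\ldots+x_h=0$ with $x_j\in X_j$ only if every $x_j$ is $0$. Hence $h$ applications of Scherk's Theorem give
$$|G|\geq|X_0+\ldots+X_h|\geq|X_0|+\sum_{j=1}^h(|X_j|-1)=|Y|+|T|,$$
a contradiction.
\end{proof}

We now come to the main lemma.

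\begin{lemma}\label{lem-key}
Let $G\leq G_0$ and let $P$ be a sequence captured by $\delta+G$. Suppose that, for all $L<G$ and $\beta\in\delta+G$, at least $|G|-|L|$ terms of $P$ escape $\beta+L$. Then $\Sigma^\delta_n(P)=G$ whenever $|G|\leq n\leq|P|-\dd_A(G)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem-greedy} to $X=\{0\}$ and the sets $A\cdot s-\delta$, where $s$ runs over the terms of $P$. This gives $C|P$ with $|C|<|\sigma^\delta(C)|\leq|G|$ such that each term of $PC^{-1}$ is captured by some coset of $K=\St(\sigma^\delta(C))\leq G$. Choose $\beta\in\delta+G$ so that $\beta+K$ captures as many terms of $PC^{-1}$ as possible, say $h$. Then $h\geq1$, since $|C|<|P|$. Write $P=CFR$, where $F$ consists of these $h$ terms, and put
$$Y=\sigma^\beta(C),\qquad m=n-|C|.$$
The set $Y\subseteq G$ is a translate of $\sigma^\delta(C)$, so it is $K$-periodic, and
\begin{equation}\label{counts}
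|C|<|Y|,\qquad m>|G|-|Y|,\qquad |R|\geq m-h+\dd_A(G).
\end{equation}

We first show that $Z=Y+\Sigma^\beta(R)$ equals $G$. Let $L=\St(Z)$, so $K\leq L\leq G$. No term of $F$ escapes $\beta+L$, and by \eqref{escape} at most $|Z|-|Y|$ terms of $R$ do. Since $|C|<|Y|$, fewer than $|Z|$ terms of $P$ escape $\beta+L$. If $Z\neq G$, then $L<G$ and $|Z|\leq|G|-|L|$, contrary to hypothesis.

Now fix $x\in G$, and call $U|R$ \emph{good} if $x\in Y+\sigma^\beta(U)$. Good subsequences exist because $Z=G$. A longest one omits at most $\dd_A(G/K)\leq\dd_A(G)$ terms of $R$. Otherwise Lemma \ref{lem-dav}(ii), with $\alpha$ a term of $F$, would give a nontrivial $V$ among the omitted terms with $Y\subseteq Y+\sigma^\beta(V)$, and we could append $V$. So by \eqref{counts} there is a good subsequence of length at least $m-h$. Let $U=u_1\cdots u_\ell$ be a shortest good subsequence with $\ell\geq m-h$.

Suppose $\ell>m$. Write $x=y+b_1+\ldots+b_\ell$ with $y\in Y$ and $b_i\in A\cdot u_i-\beta$. The $K$-coset that captures $u_i$ is $\beta+b_i+K$. By the choice of $\beta$, the sequence $\phi_K(b_1)\cdots\phi_K(b_\ell)$ therefore has all multiplicities at most $h$. Also
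$$\ell>|G|-|Y|\geq|G/K|-|\phi_K(Y)|.$$
Apply Lemma \ref{lem-short} in $G/K$ to this sequence and the set $\phi_K(Y-y)$. We obtain a set $J$ of indices with $1\leq|J|\leq h$ and $y+\sum_{i\in J}b_i\in Y$. Deleting the $u_i$ with $i\in J$ then leaves a shorter good subsequence of length at least $m-h$, a contradiction.

Thus $0\leq m-\ell\leq h$, and we can choose $F'|F$ of length $m-\ell$. Then $|CUF'|=n$ and, since $\sigma^\beta(F')\subseteq K$, we have $x\in Y+\sigma^\beta(U)=\sigma^\beta(CUF')$. Hence $\Sigma_n^\beta(P)=G$. As $\beta-\delta\in G$, also $\Sigma_n^\delta(P)=G$.
\end{proof}

The last lemma is a form of the extension argument in Step 1 of the proof in \cite{GMO}.

\begin{lemma}\label{lem-extend}
Let $K\leq L\leq G_0$, let $P$ be captured by $\beta+K$, and let $Q$ be captured by $\beta+L$. Suppose $\Sigma_j^\beta(P)=K$ for $|K|\leq j\leq|K|+\dd_A(L/K)$. If $m\leq|Q|$ and at most $m$ terms of $Q$ escape $\beta+K$, then
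$$\Sigma^\beta_{|K|+m}(PQ)=K+\Sigma^\beta(Q).$$
\end{lemma}

\begin{proof}
The left side is contained in the right because $\Sigma^\beta(P)\subseteq K$. Conversely, let $x\in K+\sigma^\beta(U)$ with $U|Q$. Discarding the terms captured by $\beta+K$, we may assume $|U|\leq m$. Now take $U|Q$ as long as possible subject to $x\in K+\sigma^\beta(U)$ and $|U|\leq m$.

If $m-|U|>\dd_A(L/K)$, apply Lemma \ref{lem-dav}(ii) to any $m-|U|$ terms of $QU^{-1}$, with $\alpha$ a term of $P$. This gives a nontrivial $V$ that can be appended to $U$, a contradiction. So $j=|K|+m-|U|$ lies in the stated range, and $x\in\Sigma_j^\beta(P)+\sigma^\beta(U)\subseteq\Sigma^\beta_{|K|+m}(PQ)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We construct $S'$, $S''$ and $S_0$ in turn.

\medskip
\textbf{Step 1.} Consider the cosets $\beta+H\subseteq\delta+G$, with $H\leq G$, from which at most $\max\{0,|G/H|-2\}$ terms of $S$ escape. One of them is $\delta+G$. Choose one with $|H|$ minimal, and let $S'$ consist of all terms of $S$ that it captures. Then (b) holds, and so
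\begin{equation}\label{sizes}
r\leq|G/H|-1\leq|G|-|H|\leq n-|H|\qquad\text{and}\qquad|S'|\geq|H|+\dd_A(G).
\end{equation}
Let $\alpha$ be any term of $S'$. Then $\alpha\in\gamma+G$, and Lemma \ref{lem-dav}(ii) with $K=L=H$ gives (a).

We claim that, for every choice of the representative $\beta$ of our coset,
\begin{equation}\label{span}
\Sigma^\beta(S')=H.
\end{equation}
Let $Z=\Sigma^\beta(S')\subseteq H$ and $L=\St(Z)$. If $Z\neq H$, then $L<H$ and $|Z|\leq|H|-|L|$. By \eqref{escape} with $X=L$, at most $|H/L|-2$ terms of $S'$ escape $\beta+L$. The number of terms of $S$ that escape $\beta+L$ is then at most
$$(|G/H|-1)+(|H/L|-2)\leq|G/L|-2,$$
contradicting the minimality of $|H|$. This proves \eqref{span}.

\medskip
\textbf{Step 2.} Consider the cosets $\beta'+K\subseteq\beta+H$, with $K\leq H$, that capture at least $|K|+\dd_A(H)$ terms of $S'$. By \eqref{sizes}, one of them is $\beta+H$. Choose one with $|K|$ minimal, and take $\beta=\beta'$ from now on. Let $P|S'$ consist of exactly $|K|+\dd_A(H)$ terms captured by $\beta+K$.

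For $L<K$, each $L$-coset in $\beta+K$ captures fewer than $|L|+\dd_A(H)$ terms of $S'$, so more than $|K|-|L|$ terms of $P$ escape it. Thus Lemma \ref{lem-key} applies to $P$ and $\beta+K$. Since $|P|-\dd_A(K)\geq|K|+\dd_A(H/K)$ by Lemma \ref{lem-dav}(i), it gives
\begin{equation}\label{core}
\Sigma_j^\beta(P)=K\qquad\text{for }|K|\leq j\leq|K|+\dd_A(H/K).
\end{equation}

By \eqref{span}, we have $K+\Sigma^\beta(S'P^{-1})=H$. Lemma \ref{lem-greedy} with $X=K$ now gives $Q|S'P^{-1}$ with $K+\Sigma^\beta(Q)=H$ and $|Q|\leq|H|-|K|$. As $|S'P^{-1}|\geq|H|-|K|$ by \eqref{sizes}, we may enlarge $Q$ so that $|Q|=|H|-|K|$.

Put $S''=PQ$, so $|S''|=|H|+\dd_A(H)$. By \eqref{core} and Lemma \ref{lem-extend}, with $L=H$ and $m=|Q|$, we have $\Sigma^\beta_{|H|}(S'')=H$. By \eqref{translate}, this proves (c).

\medskip
\textbf{Step 3.} By Lemma \ref{lem-dav}(i) and \eqref{sizes}, we can choose $T$ with $S''|T|S'$ and
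$$|T|=|H|+\dd_A(H)+\dd_A(G/H)\leq|H|+\dd_A(G).$$
Put $E=S{S'}^{-1}$ and $S_0=TE$. Then (e) holds. Appending terms of $T{S''}^{-1}$ to the $|H|$-term subsequences of $S''$ shows that $\Sigma^\beta_j(T)=H$ for $|H|\leq j\leq|H|+\dd_A(G/H)$.

We apply Lemma \ref{lem-extend} twice to $T$ and the subgroups $H\leq G$. First take $Q=ST^{-1}$ and $m=n-|H|$, which is allowed since $r\leq n-|H|\leq|ST^{-1}|$. Then take $Q=E$ and $m=r$. As $\beta+H$ captures $S'$, we obtain
$$\Sigma_n^\beta(S)=H+\Sigma^\beta(ST^{-1})=H+\Sigma^\beta(E)=\Sigma^\beta_{|H|+r}(S_0).$$
This set is $H$-periodic and contains $0$. Adding $n\beta$ and using \eqref{translate} gives (d), which completes the proof.
\end{proof}

\end{document}
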